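\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the triangle count\\ in power-law uniform random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gao, van der Hofstad, Southwell and Stegehuis on the number of triangles in a uniform simple graph with power-law degrees of exponent $\tau\in(2,3)$. The hypotheses are unchanged, and we obtain convergence in mean as well as in probability. The main observation is that edge probabilities are needed only up to an additive error, together with a crude upper bound. Both follow from exchanging two edges, so the three-edge switching behind the earlier proofs is unnecessary. An exact integral formula for the triangle count then replaces the separate estimates for small degrees, large degrees and overlapping triangles.
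\end{abstract}

\section{Introduction}

A network with heavy-tailed degrees can contain many triangles simply because its large vertices tend to be adjacent. To measure this effect, one compares the network with a uniformly chosen simple graph with the same degrees. This random graph is usually studied through the configuration model~\cite{Bol}. For a power law with exponent $\tau\in(2,3)$, however, the configuration model is simple with probability tending to zero~\cite{Jan}, and results about it do not transfer.

Gao, van der Hofstad, Southwell and Stegehuis~\cite{GHSS} worked with the uniform graph directly. They proved that its number of triangles, divided by $n^{3(3-\tau)/2}$, converges in probability to an explicit constant. Their main tool is a switching of three edges, which determines conditional edge probabilities up to a factor $1+o(1)$.

Gao and Ohapkin~\cite{GO} extended that switching argument to more general degree sequences and to forbidden edges, and Stegehuis~\cite{Ste} used their estimate to count induced subgraphs. Larkin, McKay and Tian~\cite{LMT} sharpened the estimate by using the older two-edge switching of McKay~\cite{McK} for the upper bound, while keeping three edges for the lower bound.

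In this paper we show that two edges suffice for the whole triangle count. The two-edge switching creates an edge $uv$ from a neighbor of $u$ and a neighbor of $v$, and it fails when these neighbors are equal or adjacent. For vertices of small degree, every choice may fail. But there are never more than $o(n)$ failures, whereas vertices with degrees of order $\sqrt n$ offer order $n$ choices. For all other vertices we need only an upper bound on the edge probability, and there the failures can be ignored. We then index the vertices by their rescaled degrees, which turns the triangle count into an integral against a measure that does not depend on $n$. Pointwise limits and one dominating function finish the proof.

\paragraph{Notation.}
Limits are taken as $n\to\infty$ unless stated otherwise. We abbreviate a pair $\{u,v\}$ of distinct vertices to $uv$, and write $u\sim v$ when it is an edge. The set $N[u]$ consists of $u$ and its neighbors. Numbered statements of~\cite{GHSS} refer to the arXiv version of December 2018.

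\subsection{Uniform random graphs}

For each $n$, let $\bd_n=(d_1,\dots,d_n)$ be a sequence of positive integers such that the set $\mathcal G(\bd_n)$ of simple graphs on $\{1,\dots,n\}$ with these degrees is nonempty. Let $G_n$ be uniform on $\mathcal G(\bd_n)$. We label the vertices so that $d_1\ge d_2\ge\dots\ge d_n$, and put
\[
L_n=\sum_{i=1}^n d_i,\qquad F_n(j)=\frac1n\,|\{i: d_i\le j\}|.
\]
The hypothesis is that of~\cite[Assumption 1]{GHSS}.

\begin{assumption}[Degree sequence]\label{ass}
There are constants $\tau\in(2,3)$ and $K,C>0$ such that, for integers $j\ge1$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{ass:upper} $1-F_n(j)\le Kj^{1-\tau}$ for all $n$ and all $j\le d_1$;
\item\label{ass:tail} $1-F_n(j)=Cj^{1-\tau}(1+o(1))$ whenever $j=O(\sqrt n)$.
\end{enumerate}
\end{assumption}

Let $D$ be the limiting degree, that is, the positive integer-valued random variable with $\prob(D>j)=Cj^{1-\tau}$ for $j\ge1$, and let $\mu=\expec[D]$. By dominated convergence,
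\begin{equation}\label{eq:Ln}
\frac{L_n}{n}=\sum_{j\ge0}(1-F_n(j))\longrightarrow\mu .
\end{equation}

\subsection{Outline}

Section~\ref{sec:result} states the theorem and relates the proof to earlier ones. Section~\ref{sec:switch} contains the switching, and Section~\ref{sec:proof} deduces the theorem. Section~\ref{sec:conc} comments on the scope of the argument.

\section{Main result}\label{sec:result}

Write $T(G)$ for the number of triangles of a graph $G$. The following is~\cite[Theorem 1]{GHSS}, with convergence in mean added.

\begin{theorem}[Number of triangles]\label{thm}
Under Assumption~\ref{ass},
\begin{equation}\label{eq:main}
\frac{T(G_n)}{n^{\frac32(3-\tau)}}\longrightarrow
\frac16\,(C(\tau-1))^3\mu^{-\frac32(\tau-1)}\,I(\tau)
\end{equation}
in $L^1$, and hence in probability, where
\begin{equation}\label{eq:I}
I(\tau)=\int_0^\infty\!\!\int_0^\infty\!\!\int_0^\infty
\frac{(xyz)^{2-\tau}}{(1+xy)(1+yz)(1+xz)}\,\dd x\,\dd y\,\dd z<\infty .
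\end{equation}
\end{theorem}

\noindent\emph{Comparison with earlier proofs.}
The proof in~\cite{GHSS} and its generalization in~\cite{Ste} both rest on a switching that involves six vertices, with the resulting case analysis of coincidences and unwanted edges. Ours involves four vertices, and the invalid choices are bounded in one step in each direction. After the switching, \cite[Lemmas 5--7]{GHSS} bound the contributions of small and of large degrees by partial integration, compute the mean of the remaining count, and split its variance according to how two triangles overlap. They also import integral estimates from work on the erased configuration model. Here the identity~\eqref{eq:identity} and the inequality~\eqref{eq:final} take the place of these steps, and no estimate is imported.

\medskip
\noindent\emph{Origin of the ingredients.}
The two-edge switching is classical~\cite{McK}, and the upper bound in Lemma~\ref{lem:prob} is a crude form of the one in~\cite{LMT}. The role of degrees of order $\sqrt n$ and the use of a truncated second moment come from~\cite{GHSS}. Lemma~\ref{lem:deg} is essentially their Lemma 4, and we reprove it. Viewing a graph as a step function on an infinite measure space is a standard device in graph limit theory~\cite{BCCH}; see~\cite{Yin} for a power-law example. We claim no novelty for the evaluation of $I(\tau)$ in Lemma~\ref{lem:int}: such integrals are treated for cycles in~\cite{JLS}, and we recall the closed form from the journal version of~\cite{GHSS}. Our contribution is to obtain the two-sided estimate from the two-edge switching by accepting an additive error, and to arrange the count so that this is enough.

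\section{Connection probability estimates}\label{sec:switch}

Put
\[
h(t)=\frac{t}{1+t},\qquad
p_{uv}=h\Big(\frac{d_ud_v}{\mu n}\Big)=\frac{d_ud_v}{\mu n+d_ud_v}.
\]
For a set $U$ of pairs of vertices, let $E_U$ be the event that every pair in $U$ is an edge of $G_n$. The next lemma is all that we need to know about the random graph.

\begin{lemma}\label{lem:prob}
Under Assumption~\ref{ass}, for all large $n$ and uniformly over sets $U$ of at most six pairs,
\begin{equation}\label{eq:prob}
\prob(E_U)=\prod_{uv\in U}p_{uv}+o(1)
\qquad\text{and}\qquad
\prob(E_U)\le\prod_{uv\in U}2p_{uv}.
\end{equation}
\end{lemma}

\begin{remark}\label{rem}
When $d_ud_v=o(n)$, the first estimate says only that $u$ and $v$ are unlikely to be adjacent. It is therefore weaker than~\cite[Lemma 3]{GHSS}, which has a relative error $o(1)$. The triangle count does not need that precision.
\end{remark}

We first bound the total degree of a neighborhood. Let $J_n=d_1+d_2+\dots+d_{d_1+1}$. Since $|N[u]|\le d_1+1$, every vertex $u$ of every graph in $\mathcal G(\bd_n)$ satisfies
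\begin{equation}\label{eq:J}
\sum_{a\sim u}(d_a+1)=\sum_{a\in N[u]}d_a\le J_n .
\end{equation}

\begin{lemma}\label{lem:deg}
Let $\alpha=1/(\tau-1)<1$. Under Assumption~\ref{ass}\ref{ass:upper}, there is a constant $M$ such that $d_i\le M(n/i)^\alpha$ for all $n$ and $i$. Moreover, $d_1\le J_n=o(n)$.
\end{lemma}

\begin{proof}
If $d_i\ge2$, then $i\le n(1-F_n(d_i-1))\le Kn(d_i/2)^{1-\tau}$. So we may take $M=\max\{1,2K^\alpha\}$, which also covers $d_i=1$. In particular $d_1=o(n)$, and summing over $i\le d_1+1$ gives $J_n=O(n^\alpha d_1^{1-\alpha})=o(n)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.7pt},scale=1.2]
\node[dot,label=above:$u$] (u) at (0,1) {};
\node[dot,label=above:$v$] (v) at (1,1) {};
\node[dot,label=below:$a$] (a) at (0,0) {};
\node[dot,label=below:$b$] (b) at (1,0) {};
\draw[thick] (u)--(v) (a)--(b);
\draw[dashed] (u)--(a) (v)--(b);
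\draw[thick,<->] (1.6,0.5)--(2.4,0.5);
\node[dot,label=above:$u$] (uu) at (3,1) {};
\node[dot,label=above:$v$] (vv) at (4,1) {};
\node[dot,label=below:$a$] (aa) at (3,0) {};
\node[dot,label=below:$b$] (bb) at (4,0) {};
\draw[dashed] (uu)--(vv) (aa)--(bb);
\draw[thick] (uu)--(aa) (vv)--(bb);
\end{tikzpicture}
\caption{The two-edge switching. Dashed pairs are non-edges.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
We add one pair at a time. Let $|U|\le5$ and $uv\notin U$. Split the graphs in $E_U$ into the class $S$ of those containing $uv$ and the class $\bar S$ of the others. By induction on $|U|$, it suffices to show that, uniformly in $U$ and $uv$ and for large $n$,
\begin{equation}\label{eq:step}
\prob(S)=p_{uv}\prob(E_U)+o(1)
\qquad\text{and}\qquad
\prob(S)\le2p_{uv}\prob(E_U).
\end{equation}

In a graph of $S$, a \emph{forward switching} chooses an oriented edge $(a,b)$ with
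\[
ab\notin U,\qquad a\notin N[u],\qquad b\notin N[v],
\]
and replaces $uv,ab$ by $ua,vb$; see Figure~\ref{fig}. By~\eqref{eq:J}, these conditions exclude at most $10+2J_n$ of the $L_n$ oriented edges.

In a graph of $\bar S$, a \emph{backward switching} chooses $a\sim u$ and $b\sim v$ with
\[
ua\notin U,\qquad vb\notin U,\qquad b\notin N[a],
\]
and replaces $ua,vb$ by $uv,ab$. These conditions exclude at most $5d_v+5d_u+\sum_{a\sim u}(d_a+1)\le 11J_n$ of the $d_ud_v$ choices.

In both cases $u,v,a,b$ are distinct, and the result is a simple graph with the same degrees that lies in the other class. The two operations with the same $(a,b)$ are inverse to each other, so there are equally many of each kind in total. By~\eqref{eq:Ln} and Lemma~\ref{lem:deg}, this gives
\[
(\mu n-\delta)\,|S|=(d_ud_v-\bar\delta)\,|\bar S|,
\qquad\text{where } \delta=o(n) \text{ and } 0\le\bar\delta=o(n)
\]
uniformly. (If a class is empty, take its error term to be zero.) Add $d_ud_v|S|$ to both sides and divide by $(\mu n+d_ud_v)|\mathcal G(\bd_n)|$ to obtain
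\[
\prob(S)=p_{uv}\prob(E_U)+\frac{\delta\,\prob(S)-\bar\delta\,\prob(\bar S)}{\mu n+d_ud_v}.
\]
The last term is $o(1)$. Since $\bar\delta\ge0$, it is also at most $\frac12\prob(S)$ for large $n$. This proves both parts of~\eqref{eq:step}.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

Add isolated vertices $n+1,n+2,\dots$ to $G_n$, so that $d_i=0$ for $i>n$. Both~\eqref{eq:prob} and the bound $d_i\le M(n/i)^\alpha$ hold trivially when such a vertex is involved. For $x>0$, define
\begin{equation}\label{eq:index}
m_n=Cn(\mu n)^{\frac{1-\tau}{2}},\qquad
i_n(x)=\lceil m_nx^{1-\tau}\rceil,\qquad
w_n(x)=\frac{d_{i_n(x)}}{\sqrt{\mu n}} .
\end{equation}
Note that $m_n\to\infty$ because $\tau<3$. The vertex $i_n(x)$ is chosen to have degree about $x\sqrt{\mu n}$:

\begin{lemma}\label{lem:w}
Under Assumption~\ref{ass}, there is a constant $A\ge1$ with $w_n(x)\le Ax$ for all $n$ and $x$. Moreover, $w_n(x)\to x$ for every $x>0$.
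\end{lemma}

\begin{proof}
We have $n/i_n(x)\le(x\sqrt{\mu n})^{\tau-1}/C$, so Lemma~\ref{lem:deg} gives $w_n(x)\le MC^{-\alpha}x$. For fixed $y>0$, Assumption~\ref{ass}\ref{ass:tail} shows that the vertices of degree greater than $y\sqrt{\mu n}$ are the first $(1+o(1))m_ny^{1-\tau}$ vertices. For large $n$, the vertex $i_n(x)=(1+o(1))m_nx^{1-\tau}$ is among them if $y<x$, and is not among them if $y>x$.
\end{proof}

We also need the limiting integral to be finite.

\begin{lemma}\label{lem:int}
With $\beta=(3-\tau)/2\in(0,\frac12)$, we have $I(\tau)=\frac12\big(\pi/\sin(\pi\beta)\big)^3<\infty$.
\end{lemma}

\begin{proof}
The map $(x,y,z)\mapsto(r,s,t)=(xy,yz,xz)$ is a bijection of $(0,\infty)^3$ with Jacobian $2xyz=2\sqrt{rst}$. It turns~\eqref{eq:I} into $\frac12\big(\int_0^\infty t^{\beta-1}(1+t)^{-1}\dd t\big)^3$. The remaining integral is Euler's, and equals $\pi/\sin(\pi\beta)$.
\end{proof}

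\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\lambda$ be the measure $(\tau-1)x^{-\tau}\dd x$ on $(0,\infty)$, and let $\Lambda=\lambda\otimes\lambda\otimes\lambda$. For $\bx=(x_1,x_2,x_3)\in(0,\infty)^3$, let $X_n(\bx)$ be the indicator that $i_n(x_1),i_n(x_2),i_n(x_3)$ are distinct and form a triangle, and let
\[
g(\bx)=h(x_1x_2)\,h(x_2x_3)\,h(x_1x_3).
\]
The map $x\mapsto x^{1-\tau}$ carries $\lambda$ to Lebesgue measure, so $\lambda\{x:i_n(x)=i\}=1/m_n$ for every $i\ge1$. Hence
\begin{equation}\label{eq:identity}
\int X_n\,\dd\Lambda=\frac{6T(G_n)}{m_n^3},
\qquad\text{while}\qquad
\int g\,\dd\Lambda=(\tau-1)^3I(\tau)<\infty .
\end{equation}
Put $Y_n=X_n-g$. Since $m_n^3=C^3\mu^{-\frac32(\tau-1)}n^{\frac32(3-\tau)}$, the theorem says exactly that $\expec\big|\int Y_n\,\dd\Lambda\big|\to0$.

For distinct vertices $u=i_n(x)$ and $v=i_n(y)$ we have $p_{uv}=h(w_n(x)w_n(y))$. By Lemma~\ref{lem:w}, this tends to $h(xy)$ and is at most $h(A^2xy)\le A^2h(xy)$. The upper bound in Lemma~\ref{lem:prob} therefore gives $\expec[X_n(\bx)]\le8A^6g(\bx)$ for all large $n$ and all $\bx$. This is trivially true as well when two of the three vertices coincide. Thus
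\begin{equation}\label{eq:dom}
\expec|Y_n(\bx)|\le(8A^6+1)\,g(\bx).
\end{equation}

Now fix $\bx$ and $\by$ whose six coordinates are distinct, as is the case for almost every $(\bx,\by)$. Since $m_n\to\infty$, the six corresponding vertices are distinct for large $n$. The additive estimate in Lemma~\ref{lem:prob} gives $\expec[X_n(\bx)]\to g(\bx)$, $\expec[X_n(\by)]\to g(\by)$ and $\expec[X_n(\bx)X_n(\by)]\to g(\bx)g(\by)$. Therefore
\begin{equation}\label{eq:cov}
\expec[Y_n(\bx)Y_n(\by)]\to0\qquad\text{for almost every }(\bx,\by).
\end{equation}

Finally, let $B=[\varepsilon,\infty)^3$ with $\varepsilon>0$. Applying the Cauchy--Schwarz inequality to the integral over $B$, and~\eqref{eq:dom} to the rest, we get
\begin{equation}\label{eq:final}
\expec\Big|\int Y_n\,\dd\Lambda\Big|
\le\Big(\int_B\!\int_B\expec[Y_n(\bx)Y_n(\by)]\,\dd\Lambda(\bx)\,\dd\Lambda(\by)\Big)^{1/2}
+(8A^6+1)\int_{B^c}g\,\dd\Lambda .
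\end{equation}
Since $|Y_n|\le1$ and $\Lambda(B)<\infty$, the first term tends to zero as $n\to\infty$, by~\eqref{eq:cov} and bounded convergence. The second does not depend on $n$, and tends to zero as $\varepsilon\downarrow0$ because $g$ is integrable.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have derived the asymptotic number of triangles from a two-edge switching and an exact integral formula. The bound $d_i\le M(n/i)^\alpha$ serves both steps: it limits the number of invalid switchings, and it supplies the dominating function. Apart from this bound, the proof uses only that $L_n/n\to\mu$ and that the power law holds for degrees of order $\sqrt n$.

The separate theorem of~\cite{GHSS} on the local clustering coefficient $c(k)$ is not treated here. It involves pairs with $d_ud_v=o(n)$ at leading order, and for these the relative precision discussed in Remark~\ref{rem} matters.

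\end{document}
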